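\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{cite}

\newcommand{\C}{\mathcal C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\sm}{\setminus}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{lemma*hard}{Lemma~\ref{lem:hard}}

\title{Edge deletion and edge editing are NP-hard for classes that contain all windmills but not all subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a general NP-hardness criterion for edge deletion and edge editing to hereditary graph classes. It yields a dichotomy for all hereditary classes that are determined by their blocks and that, for each $\ell$, miss the $\ell$-subdivision of some graph: both problems are NP-hard, except for edgeless graphs, forests and triangular cacti.
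\end{abstract}

\section{Introduction}

A single theorem, due to Lewis and Yannakakis~\cite{LY80}, describes the complexity of vertex deletion. If a hereditary class $\C$ contains infinitely many graphs and misses infinitely many, then it is NP-hard to find a smallest vertex set whose removal leaves a graph in $\C$. Our subject is the corresponding question for edges. Given a graph and an integer $K$, \emph{edge deletion to $\C$} asks whether a member of $\C$ can be reached by deleting at most $K$ edges. In \emph{edge editing to $\C$}, each of the at most $K$ \emph{edits} may delete or add an edge. All graphs are finite and simple, and all classes contain~$K_1$.

In 1981, Yannakakis~\cite{Yan81} asked for hardness results that cover large families of edge deletion problems at once. No analogue of the vertex theorem is known, and classes have mostly been treated one by one~\cite{Yan81,EC88,NSS01,BBD06}. Even editing to cographs~\cite{LWGC12} and to trivially perfect graphs~\cite{NG13} needed reductions of their own. General results exist for one forbidden induced subgraph~\cite{ASS17}, for one forbidden subgraph~\cite{GH26}, and for subgraph-closed classes that contain all bipartite graphs~\cite{ASS09}. Alon and Stav~\cite{AS09} extended the last of these to editing for a range of hereditary classes. Closest to our work are the results of Asano and Hirata~\cite{AH82} and of Watanabe, Ae and Nakamura~\cite{WAN83}, which show that edge deletion is NP-hard for classes defined by $3$-connected excluded minors. The survey~\cite{CDFG} gives further background.

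The natural step beyond $3$-connected obstructions leads to classes that are \emph{determined by their blocks}: a graph lies in the class if and only if all its blocks do. For edge contraction, Asano and Hirata~\cite{AH83} proved NP-hardness for the non-trivial contraction-closed classes of this kind. We classify edge deletion and edge editing for hereditary classes of this kind, under a much weaker assumption than closure under contraction.

The \emph{$\ell$-subdivision} $H^{(\ell)}$ of a graph $H$ arises by replacing each edge with a path of length $\ell$, so that $H^{(1)}=H$. A class is \emph{subdivision-universal} if there is an $\ell\geq 1$ such that it contains $H^{(\ell)}$ for every graph $H$. A class is not subdivision-universal if, for instance, it excludes some graph as a minor, as an induced minor or as an induced subdivision, if it is nowhere dense, or if it has bounded twin-width~\cite{BGKTW22}. A \emph{triangular cactus} is a graph, not necessarily connected, without cycles of length at least~$4$.

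\begin{theo}\label{thm:dichotomy}
Let $\C$ be a hereditary class that is determined by its blocks and is not subdivision-universal. If $\C$ is the class of edgeless graphs, of forests or of triangular cacti, then edge deletion and edge editing to $\C$ can be solved in polynomial time. Otherwise both problems are NP-hard.
\end{theo}

For example, let $\mathcal F$ be a non-empty set of $2$-connected graphs. For the $\mathcal F$-minor-free graphs, both problems are NP-hard unless $\mathcal F$ contains $K_3$ or~$C_4$. For the $\mathcal F$-induced-minor-free graphs, both are NP-hard unless $\mathcal F$ contains $K_3$ or all three of $C_4$, $K_4$ and the \emph{diamond} $K_4-e$.

The hardness proof needs only very few graphs to lie in $\C$. A \emph{blade} is one of the following graphs, together with a distinguished vertex, its \emph{hub}:
\begin{itemize}
\item a cycle of length at least $4$, with any vertex as hub;
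\item the diamond, with a vertex of degree $3$ as hub;
\item $K_4$, with any vertex as hub.
\end{itemize}
A \emph{$Q$-windmill} consists of any number of copies of the blade $Q$ with their hubs identified. We write $\mathcal W_Q$ for the class of induced subgraphs of disjoint unions of $Q$-windmills.

\begin{theo}\label{thm:criterion}
Let $\C$ be a hereditary class that is not subdivision-universal and that contains $\mathcal W_Q$ for some blade $Q$. Then edge deletion and edge editing to $\C$ are NP-hard.
\end{theo}

The graphs in $\mathcal W_{K_4}$ are trivially perfect. Thus Theorem~\ref{thm:criterion} covers every hereditary class between the trivially perfect graphs and, say, the weakly chordal graphs, the even-hole-free graphs or the string graphs. With $Q=C_4$, it covers every nowhere dense hereditary class that contains all graphs of treedepth at most $3$. We do not assume that membership in $\C$ is decidable.

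Both theorems follow from a statement that does not mention $\C$ at all. As usual, we say that it is \emph{NP-hard to distinguish} two cases if a polynomial-time reduction from an NP-hard problem maps all yes-instances to the first case and all no-instances to the second.

\begin{theo}\label{thm:promise}
For every blade $Q$ there is an integer $r$ such that, for every bipartite graph $H$, it is NP-hard to distinguish the following cases for a given graph $Z$ and integer $K$:
\begin{enumerate}[\rm (i)]
\item a graph in $\mathcal W_Q$ can be obtained from $Z$ by deleting at most $K$ edges;
\item every graph obtained from $Z$ by at most $K$ edits contains $H^{(\ell)}$ as an induced subgraph for some $\ell\leq r$.
\end{enumerate}
\end{theo}

These results do not classify all hereditary classes. They say nothing about subdivision-universal classes, such as the bipartite or the perfect graphs, and we do not know whether that assumption in Theorem~\ref{thm:dichotomy} can be weakened to excluding the class of all graphs. The list of blades, on the other hand, cannot be extended by the triangle (unless $\mathrm P=\mathrm{NP}$), as the triangular cacti show.

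\section{Construction}\label{sec:construction}

The basic building block is a graph in which certain vertices are expensive to separate from each other. We write $[n]=\{1,\ldots,n\}$. A \emph{terminal graph} $(G,T)$ is a graph $G$ with an independent set $T$ of \emph{terminals}. A \emph{$T$-path} is a path that joins two distinct terminals and has no terminal in its interior. The aim of this section is the following lemma.

\begin{lemma}\label{lem:gadget}
For every blade $Q$ there is an integer $r$ such that it is NP-hard to distinguish the following cases for a given terminal graph $(G,T)$ and integer $k\geq 0$:
\begin{enumerate}[\rm (a)]
\item at most $k$ edges can be deleted from $G$ so that every component contains exactly one terminal and is isomorphic to an induced subgraph of $Q$, with the terminal in the role of the hub;
\item whenever at most $k$ edges are deleted from $G$, a $T$-path of length at most $r$ remains.
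\end{enumerate}
\end{lemma}

We give two reductions, and both follow the same pattern. We define a graph $D$ with vertex weights $\mu$, and obtain $G$ from $D$ by adding terminals that have at most three neighbours each. We also fix an integer $s$, and put
\[
r=2s\qquad\text{and}\qquad k=|E(G)|-\mu(V(D)).
\]
Deleting at most $k$ edges thus means keeping at least $\mu(V(D))$ edges. For yes-instances we will exhibit a subgraph with exactly that many edges, so $k$ can be negative only for a no-instance. In that event we output instead a path of length~$2$ with terminals at both ends, and $k=0$.

Call a spanning subgraph $G'$ of $G$ \emph{admissible} if it has no $T$-path of length at most $2s$. A \emph{piece} of $G'$ is the vertex set $S$ of a component of $G'-T$. Let $e(S)$ be the number of edges of $D[S]$, and let $f(S)$ be the number of edges of $G'$ with an endvertex in $S$. In both reductions we will show that $f(S)\leq\mu(S)$ for every piece. As the numbers $f(S)$ sum to $|E(G')|$, it then follows that
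\begin{equation}\label{tight}
\begin{minipage}[c]{0.8\textwidth}\em
if an admissible subgraph has at least $\mu(V(D))$ edges, then each of its pieces $S$ satisfies $f(S)=\mu(S)$.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem:pieces}
Let $S$ be a piece of an admissible subgraph $G'$. If $|S|<s$, then at most one terminal has a neighbour in $S$ in $G'$. If $|S|\geq s$, then $f(S)\leq e(S)+3|S|/s$.
\end{lemma}

\begin{proof}
For each terminal that has a neighbour in $S$, pick one such neighbour and take the ball of radius $s-1$ around it in $G'[S]$. Two intersecting balls would yield a $T$-path of length at most $2s$, so the balls are disjoint. Each has at least $\min\{|S|,s\}$ vertices. Hence there is at most one ball if $|S|<s$, and there are at most $|S|/s$ balls otherwise. Every terminal contributes at most three edges to $f(S)$.
\end{proof}

If the blade is a cycle or the diamond, then deleting its hub leaves a path. A \emph{$P_d$-factor} of a graph is a set of disjoint paths, with $d$ vertices each, that covers all vertices. Kirkpatrick and Hell~\cite{KH83} proved that deciding whether a graph has a $P_d$-factor is NP-complete for every $d\geq 3$.

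\begin{lemma}\label{lem:paths}
Lemma~\ref{lem:gadget} holds if $Q$ is a cycle or the diamond.
\end{lemma}

\begin{proof}
Put $d=|V(Q)|-1\geq 3$ and $s=5d$. Let $D_0$ be an instance of the $P_d$-factor problem, where we may assume that $d$ divides $|V(D_0)|$. Obtain $D$ from $D_0$ by subdividing every edge with $s$ new vertices. We claim that
\begin{equation}\label{factor}
\text{\em $D$ has a $P_d$-factor if and only if $D_0$ has one.}
\end{equation}
It suffices to consider the subdivision of one edge $uv$ with $d$ new vertices. Take a factor of the old graph. If it avoids $uv$, then the new vertices form one more path. Otherwise, the path through $uv$ now has $2d$ vertices and splits into two. Conversely, take a factor of the new graph. If the new vertices form one of its paths, we drop that path. Otherwise they are shared between two paths, one containing $u$ and the other $v$, whose ends are adjacent. Joining these paths and suppressing the new vertices gives a path on $d$ vertices. This proves~\eqref{factor}.

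Give every vertex of $D$ the weight $|E(Q)|/d$, which is at least $1+1/d$. For every path $P$ on $d$ vertices in $D$, add a terminal $t_P$. Join it to the two ends of $P$ if $Q$ is a cycle, and to all three vertices of $P$ if $Q$ is the diamond. Then $P$ and $t_P$ form a copy of $Q$ with hub $t_P$. If $D$ has a $P_d$-factor, then the copies of $Q$ that belong to its paths have $\mu(V(D))$ edges in total, and (a) holds.

Now assume that (b) fails, so that there is an admissible subgraph with at least $\mu(V(D))$ edges. Let $S$ be one of its pieces.

First let $|S|\geq s$, and consider a subdivided edge $R$ of $D$. If $R$ lies entirely in $D[S]$, then it contributes $s+1$ edges to $D[S]$ and $s$ inner vertices to $S$. If some edge of $R$ is missing from $D[S]$, then we charge every edge of $R$ in $D[S]$ to its endvertex that is closer to the missing edge. This uses distinct inner vertices of $R$. Hence $e(S)\leq(1+1/s)|S|$, and Lemma~\ref{lem:pieces} gives
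\[
f(S)\leq(1+4/s)|S|<(1+1/d)|S|\leq\mu(S).
\]

Next let $|S|<s$. As $D$ has girth greater than $3s$, the graph $D[S]$ is a tree. By Lemma~\ref{lem:pieces}, at most one terminal contributes to $f(S)$. If $Q$ is the diamond, then
\[
f(S)\leq |S|-1+\min\{|S|,3\}\leq 5|S|/3=\mu(S),
\]
and equality requires $|S|=3$. If $Q$ is a cycle, then $f(S)\leq|S|<\mu(S)$ unless a terminal $t_P$ contributes two edges. In that case $S$ contains both ends of $P$, and by the girth of $D$ it contains all of $P$. Then $f(S)\leq|S|+1\leq|S|+|S|/d=\mu(S)$, and equality requires $S=V(P)$.

By~\eqref{tight}, every piece is the vertex set of a path on $d$ vertices. So $D$ has a $P_d$-factor, and by~\eqref{factor} so does $D_0$.
\end{proof}

For $K_4$ we start from satisfiability. By a result of Tovey~\cite{Tov84}, this problem remains NP-complete if every clause has at most three literals and every variable occurs at most three times. After removing the variables that occur with only one sign, together with their clauses, we may assume that every literal occurs at most twice.

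\begin{lemma}\label{lem:clique}
Lemma~\ref{lem:gadget} holds if $Q=K_4$.
\end{lemma}

\begin{proof}
Put $s=25$. Given a formula as above, we build $D$ as follows.
\begin{itemize}
\item For every variable, take two triangles that share exactly one vertex, the \emph{centre}. One triangle belongs to the positive literal and one to the negative literal. The other four vertices are called \emph{outer}.
\item For every outer vertex, add a path $z_1\ldots z_{25}$, its \emph{wire}, and join $z_1$ to the outer vertex. Each literal thus has two wires.
\item For every clause, add a \emph{clause vertex}. For each literal of the clause, join the clause vertex to the vertex $z_{25}$ of a wire of that literal, using no wire twice.
\end{itemize}
The wire vertices $z_i$ with odd $i$ are \emph{light} and have weight $1$. All other vertices are \emph{heavy} and have weight $2$. For every non-empty clique of $D$, add a terminal that is adjacent to precisely the vertices of this clique.

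Suppose that the formula has a satisfying assignment. We partition $V(D)$ into cliques. Take the triangle of every true literal. On each wire of a false literal, pair the outer vertex with $z_1$, then $z_2$ with $z_3$, and so on up to $z_{25}$. On each wire of a true literal, pair $z_1$ with $z_2$, and so on up to $z_{24}$. Pair every clause vertex with a neighbour $z_{25}$ on a wire of a true literal, and leave the remaining vertices $z_{25}$ as singletons. Together with their terminals, the triangles, pairs and singletons span $6$, $3$ and $1$ edges, respectively. These numbers equal their weights, so (a) holds.

Now assume that (b) fails, and let $S$ be a piece of an admissible subgraph with at least $\mu(V(D))$ edges.

First let $|S|\geq s$. Let $U$ be the set of heavy vertices other than the centres. A vertex $v\in U$ has degree at most $3$ in $D$, so $\deg_D(v)/2\leq\mu(v)-1/2$. Every other vertex satisfies $\deg_D(v)/2\leq\mu(v)$. As $V(D)\sm U$ is independent and $D[S]$ is connected, every vertex of $S\sm U$ has a neighbour in $S\cap U$, and thus $|S\cap U|\geq|S|/4$. Summing degrees, we get $e(S)\leq\mu(S)-|S|/8$. Since $3/25<1/8$, Lemma~\ref{lem:pieces} yields $f(S)<\mu(S)$.

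Next let $|S|<s$. Denote by $p$ the number of heavy vertices of $D[S]$, by $\theta$ its number of triangles, and by $\omega$ its clique number. Every cycle of $D$ other than the triangles contains a whole wire, and the triangles are edge-disjoint. Therefore $e(S)=|S|-1+\theta$. At most one terminal contributes to $f(S)$, and it contributes at most $\omega$ edges. As $\mu(S)=|S|+p$, we obtain
\[
\mu(S)-f(S)\geq p+1-\theta-\omega.
\]
If $p=0$, then $S$ is a single light vertex and the right-hand side is $0$. If $p\geq 1$ and $\theta=0$, then the right-hand side is non-negative, and it vanishes only if $p=1$ and $\omega=2$. If $\theta\geq 1$, then $p\geq 2\theta+1$ and $\omega=3$. The right-hand side is again non-negative, and it vanishes only if $\theta=1$ and $p=3$. With~\eqref{tight} we conclude:
\begin{equation}\label{heavy}
\begin{minipage}[c]{0.8\textwidth}\em
If a piece contains a heavy vertex $v$, then either its heavy vertices form a triangle, or $v$ is its only heavy vertex and it contains a light neighbour of $v$.
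\end{minipage}
\end{equation}

A centre has no light neighbour. Hence exactly one of its two triangles lies in a piece, and we declare the literal of that triangle to be true. Consider a clause vertex. By~\eqref{heavy}, it is the only heavy vertex of its piece, and this piece contains the vertex $z_{25}$ of some wire. Then $z_{24}$ lies in a different piece, which must contain $z_{23}$. Continuing along the wire, we find that $z_1$ lies in the piece of $z_2$. The outer vertex of the wire is not in this piece, and $z_1$ is its only light neighbour. By~\eqref{heavy}, its triangle lies in a piece. So the clause contains a true literal, and the formula is satisfiable.
\end{proof}

Lemmas~\ref{lem:paths} and~\ref{lem:clique} together prove Lemma~\ref{lem:gadget}.

In the next section we will also need a case of Sidorenko's conjecture.

\begin{lemma}[Conlon, Fox and Sudakov \cite{CFS10}]\label{lem:sidorenko}
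Let $H$ be a bipartite graph with $h$ vertices and $m$ edges in which some vertex is adjacent to all vertices of the other side. Then, for every graph $\Gamma$ with $\nu$ vertices, the number of homomorphisms from $H$ to $\Gamma$ is at least $\nu^h\bigl(2|E(\Gamma)|/\nu^2\bigr)^m$.
\end{lemma}

\section{Hardness results}\label{sec:hardness}

We begin by deriving the first two theorems from the third.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $r$ be given by Theorem~\ref{thm:promise}. For every $\ell\in[r]$, choose a graph $J_\ell$ whose $2\ell$-subdivision is not in $\C$. Let $H$ be the disjoint union of the bipartite graphs $J_\ell^{(2)}$. As $\C$ is hereditary, no member of $\C$ contains $H^{(\ell)}$ as an induced subgraph for any $\ell\in[r]$. Thus $(Z,K)$ is a yes-instance of both problems in case~(i) of Theorem~\ref{thm:promise}, and a no-instance of both in case~(ii).
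\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that some member of $\C$ has a cycle of length at least $4$, and take a shortest such cycle. If it has at least five vertices, then it has no chord. Its vertex set therefore induces a cycle, a diamond or $K_4$, and so $\C$ contains a blade $Q$. As $\C$ is hereditary and determined by its blocks, it contains $\mathcal W_Q$, and Theorem~\ref{thm:criterion} applies.

Otherwise every block of a member of $\C$ is $K_1$, $K_2$ or $K_3$, and $\C$ is one of the three exceptional classes. These are closed under subgraphs, so adding edges never helps. The first two cases are trivial. A triangular cactus with $n$ vertices, $c$ components and $\theta$ triangles has $n-c+\theta$ edges, and adding an edge between two components yields a triangular cactus again. It thus suffices to find a triangular cactus with as many triangles as possible in the input graph. This is known to be possible in polynomial time by matroid parity~\cite{Lov80,CFFK98}.
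\end{proof}

It remains to prove Theorem~\ref{thm:promise}. A single short $T$-path, as provided by Lemma~\ref{lem:gadget}, is of course no obstruction. We therefore glue many copies of $G$ together at their terminals. If every copy can be cut apart within its share of the budget, only windmills remain. If not, many copies retain a short path, and from these paths we will assemble a subdivision of $H$. The copies are placed along lines in a vector space, as in the construction of Ruzsa and Szemer\'edi~\cite{RS78}. To keep added edges from spoiling the subdivision, we use only a sparse, pseudorandom set of directions.

Fix $Q$ and $H$, and let $r$ be as in Lemma~\ref{lem:gadget}. Replacing $H$ by a bipartite graph that contains it as an induced subgraph only strengthens~(ii). We may therefore add a new vertex to each side of $H$ and join it to all vertices of the other side. Now $H$ is connected and Lemma~\ref{lem:sidorenko} applies to it. Let $X$ and $Y$ be its sides, and put $h=|V(H)|$ and $m=|E(H)|$.

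Let $(G,T)$ and $k$ be an instance from Lemma~\ref{lem:gadget}, with $T=\{t_1,\ldots,t_\tau\}$. Put $M=(k+1)r\tau^2$, and let $q$ be the smallest prime with
\begin{equation}\label{choiceq}
q>(4k+2)h^4(2M)^m.
\end{equation}
In particular, $q>\tau$. We set
\[
F=\Fq^m\times\Fq^m\times\Fq,\qquad
B=\{(u,w,u\cdot w):u,w\in\Fq^m\}\subseteq F,
\]
and we write $n=|F|=q^{2m+1}$ and $N=|F||B|=n^2/q$. The graph $Z$ is built in two steps:
\begin{itemize}
\item For every $i\in[\tau]$ and $x\in F$, take a vertex $(i,x)$. These vertices are the \emph{hubs} of $Z$, and $\{i\}\times F$ is \emph{column $i$}.
\item For every $(a,b)\in F\times B$, add a copy of $G$ and identify, for each $i\in[\tau]$, its terminal $t_i$ with the hub $(i,a+ib)$. The other vertices of the copy are its \emph{private} vertices.
\end{itemize}
Finally, put $K=kN$. Since $H$ is fixed, $q$ is bounded by a polynomial in $k$ and $\tau$, and $(Z,K)$ can be computed in polynomial time. Note that each copy has exactly one hub in each column. As $T$ is independent, no two hubs are adjacent in $Z$, and the $N$ copies are edge-disjoint.

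One direction of the reduction is immediate.

\begin{lemma}\label{lem:easy}
In case~{\rm (a)} of Lemma~\ref{lem:gadget}, a graph in $\mathcal W_Q$ can be obtained from $Z$ by deleting at most $K$ edges.
\end{lemma}

\begin{proof}
In each copy, delete the at most $k$ edges given by (a). Every component of the resulting graph contains exactly one hub of $Z$ and consists of induced subgraphs of $Q$ that are glued together at their hubs. It is thus an induced subgraph of a $Q$-windmill.
\end{proof}

For the other direction, we assume from now on that case (b) holds, and we fix a graph $Z'$ that arises from $Z$ by at most $K$ edits. Let $A=E(Z')\sm E(Z)$ be the set of added edges, so that $|A|\leq kn^2/q$. Theorem~\ref{thm:promise} will follow from Lemma~\ref{lem:easy} together with:

\begin{lemma}\label{lem:hard}
For some $\ell\in[r]$, the graph $Z'$ contains $H^{(\ell)}$ as an induced subgraph.
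\end{lemma}

We first collect a large supply of paths of the same type.

\begin{lemma}\label{lem:supply}
There are distinct $i,j\in[\tau]$ and $\ell\in[r]$ such that at least $N/M$ copies have the following property: the vertex set of the copy contains an induced path of $Z'$ of length $\ell$ that joins its hubs in columns $i$ and $j$ and whose inner vertices are private.
\end{lemma}

\begin{proof}
At most $kN/(k+1)$ copies lose more than $k$ edges, so at least $N/(k+1)$ copies lose at most $k$. Consider one of the latter. By (b), the subgraph of $Z'$ induced by its vertex set contains a path of length at most $r$ between two distinct hubs. A shortest such path is induced and has no hub in its interior. There are at most $r\tau^2$ possibilities for its length and for the columns of its ends, and one of them occurs for at least $N/M$ copies.
\end{proof}

Next, we examine which pairs of hubs lie in a common copy. For distinct $i,j\in[\tau]$ and $x,y\in F$, let $\gamma_{ij}(x,y)$ be the number of copies that contain both $(i,x)$ and $(j,y)$. The lemma below is a standard character sum estimate.

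\begin{lemma}\label{lem:pseudo}
We have $\gamma_{ij}(x,y)\in\{0,1\}$. Moreover, for all functions $g_1,g_2:F\to[0,1]$, and for $x,y\in F$ chosen uniformly and independently,
\[
\Bigl|\,\EE\bigl[(\gamma_{ij}(x,y)-1/q)\,g_1(x)\,g_2(y)\bigr]\Bigr|\leq q^{-m-1}.
\]
\end{lemma}

\begin{proof}
The equations $a+ib=x$ and $a+jb=y$ have exactly one solution $(a,b)\in F\times F$. Hence $\gamma_{ij}(x,y)=\beta(y-x)$, where $\beta$ is the indicator function of the set $(j-i)B$. Write $\beta=\sum_\chi c_\chi\chi$, where $\chi$ runs through the characters of the additive group $F$. The coefficient of the trivial character is $|B|/n=1/q$. Every other coefficient has the form
\[
\frac1n\sum_{u,w\in\Fq^m}\zeta^{\,\alpha\cdot u+\alpha'\cdot w+\lambda\,u\cdot w}
\]
with a primitive $q$th root of unity $\zeta$ and $(\alpha,\alpha',\lambda)\neq 0$. If $\lambda=0$, this sum vanishes. If $\lambda\neq 0$, then the sum over $w$ vanishes for all $u$ except $u=-\alpha'/\lambda$. In both cases $|c_\chi|\leq q^m/n=q^{-m-1}$. The expectation in the lemma equals
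\[
\sum_{\chi\neq 1}c_\chi\,\EE\bigl[g_1(x)\overline{\chi(x)}\bigr]\,\EE\bigl[g_2(y)\chi(y)\bigr].
\]
By the Cauchy--Schwarz inequality and Parseval's identity, its absolute value is at most $q^{-m-1}\bigl(\EE[g_1(x)^2]\,\EE[g_2(y)^2]\bigr)^{1/2}\leq q^{-m-1}$.
\end{proof}

Everything is now in place to find the subdivision, and with it to complete the proof of Theorem~\ref{thm:promise}.

\begin{lemma*hard}
For some $\ell\in[r]$, the graph $Z'$ contains $H^{(\ell)}$ as an induced subgraph.
\end{lemma*hard}

\begin{proof}
Let $i$, $j$ and $\ell$ be as in Lemma~\ref{lem:supply}. Call the copies with the property stated there \emph{useful}, and fix a corresponding path in each of them. Let $\Gamma$ be the bipartite graph on the $2n$ hubs of columns $i$ and $j$ in which a hub of column $i$ is adjacent to a hub of column $j$ if some useful copy contains both. By Lemma~\ref{lem:pseudo}, distinct copies give distinct edges, and so $|E(\Gamma)|\geq n^2/(qM)$.

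By Lemma~\ref{lem:sidorenko}, there are at least $(2n)^h(2qM)^{-m}$ homomorphisms from $H$ to $\Gamma$. As $H$ is connected, each of them maps $X$ to one column and $Y$ to the other. Exchanging $i$ and $j$ if necessary, we may assume that at least half of them map $X$ to column $i$. Now define a random map $\varphi$ by sending each vertex of $X$ to a uniformly chosen hub in column $i$, and each vertex of $Y$ to a uniformly chosen hub in column $j$, all choices being independent. Then
\begin{equation}\label{lower}
\Pr[\varphi\text{ is a homomorphism to }\Gamma]\geq(2qM)^{-m}.
\end{equation}

There are three ways in which such a homomorphism could fail to give an induced subdivision. We show that each of them is much less likely. The first is easy to bound:
\begin{equation}\label{bad1}
\Pr[\varphi\text{ is not injective}]\leq h^2/n\leq h^2q^{-m-1}.
\end{equation}

Second, let $\mathcal E$ be the event that $\varphi$ is a homomorphism to $\Gamma$ and that $\varphi(u)\varphi(v)\in A$ for two distinct non-adjacent vertices $u,v$ of $H$. We claim that
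\begin{equation}\label{bad2}
\Pr[\mathcal E]\leq h^2(2k+m)\,q^{-m-1}.
\end{equation}
Fix $u$ and $v$, and let $\psi$ be the indicator of the event $\varphi(u)\varphi(v)\in A$. Then $\EE[\psi]\leq 2|A|/n^2\leq 2k/q$. For an edge $xy$ of $H$, let $\gamma_{xy}$ be the indicator of the event that $\varphi(x)$ and $\varphi(y)$ lie in a common copy. The pair $u,v$ contributes at most
\[
\EE\Bigl[\psi\prod_{xy\in E(H)}\gamma_{xy}\Bigr]
\]
to the probability of $\mathcal E$. We replace the $m$ factors $\gamma_{xy}$ by the constant $1/q$, one after the other. To estimate the effect of replacing $\gamma_{xy}$, condition on all values of $\varphi$ except $\varphi(x)$ and $\varphi(y)$. Every other factor then depends on at most one of these two values. This includes $\psi$, because $uv$ is not an edge of $H$. By Lemma~\ref{lem:pseudo}, each replacement changes the expectation by at most $q^{-m-1}$. The contribution of $u,v$ is therefore at most $q^{-m}\,\EE[\psi]+mq^{-m-1}\leq(2k+m)q^{-m-1}$. Summing over all pairs proves~\eqref{bad2}.

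Third, let $\mathcal E'$ be the event that there are an edge $xy$ of $H$, a vertex $u\in V(H)\sm\{x,y\}$ and an added edge $wz\in A$ such that
\begin{itemize}
\item $w$ is a private vertex of a copy that contains $\varphi(x)$ and $\varphi(y)$; and
\item $z$ is either $\varphi(u)$ or a private vertex of a copy that contains $\varphi(u)$.
\end{itemize}
A private vertex lies in only one copy, and a copy has only one hub in each column. So, once $x$, $y$, $u$ and the ordered pair $(w,z)$ are chosen, these conditions prescribe the three values $\varphi(x)$, $\varphi(y)$ and $\varphi(u)$. Consequently,
\begin{equation}\label{bad3}
\Pr[\mathcal E']\leq 2|A|\,h^3/n^3\leq 2kh^3q^{-m-1}.
\end{equation}

As $m\leq h^2$, the bounds in~\eqref{bad1}, \eqref{bad2} and~\eqref{bad3} add up to at most $(4k+2)h^4q^{-m-1}$. By~\eqref{choiceq}, this is smaller than the bound in~\eqref{lower}. We may thus fix an injective homomorphism $\varphi$ from $H$ to $\Gamma$ for which neither $\mathcal E$ nor $\mathcal E'$ occurs.

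For an edge $xy$ of $H$, let $P_{xy}$ be the path that we fixed in the useful copy containing $\varphi(x)$ and $\varphi(y)$. Since $\varphi$ is injective, distinct edges of $H$ use distinct copies. The paths $P_{xy}$ are therefore internally disjoint, and their union $R$ is a subgraph of $Z'$ isomorphic to $H^{(\ell)}$.

It remains to check that $R$ is induced. Let $wz$ be an edge of $Z'$ with $w,z\in V(R)$. As each $P_{xy}$ is an induced path of $Z'$, it suffices to show that $w$ and $z$ lie on one of these paths together.

Suppose first that both are hubs, say $w=\varphi(u)$ and $z=\varphi(v)$. Then $wz\in A$. As $\mathcal E$ does not occur, $uv$ is an edge of $H$, and both vertices lie on $P_{uv}$.

Otherwise we may assume that $w$ is an inner vertex of some $P_{xy}$. If $wz$ is an edge of $Z$, then $z$ lies in the same copy as $w$, and this copy meets $V(R)$ exactly in $V(P_{xy})$. So let $wz\in A$, and suppose that $z$ does not lie on $P_{xy}$. Then, for some $u\notin\{x,y\}$, the vertex $z$ is either $\varphi(u)$ or an inner vertex of a path $P_{uv}$. This means that $\mathcal E'$ occurs, contrary to the choice of $\varphi$. Hence $R$ is an induced subgraph of $Z'$.
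\end{proof}

\end{document}
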